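\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem{paragr}[thm]{}

\newcommand{\Sp}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Nul}{\mathcal{N}}
\newcommand{\Asph}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Fun}{\operatorname{\mathsf{Fun}}}
\newcommand{\Map}{\operatorname{\mathsf{Map}}}
\newcommand{\ho}{\operatorname{\mathsf{h}}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\op}[1]{{#1}^{\circ}}
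\newcommand{\bs}{\backslash}

\title[Asphericity structures and commutation of limits with colimits]{Asphericity structures, commutation of homotopy limits with colimits, and sound doctrines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the right asphericity structures defined by commutation with homotopy limits of spaces. We prove that a shape of colimit which commutes with a single shape of limit, other than a finite product of absolute limits, is a family of filtered categories indexed by an $\infty$-groupoid. We deduce the list of all commutations involving a countable limit, and the classification of sound doctrines, both for $\infty$-categories and for ordinary categories.
\end{abstract}

\maketitle

\section*{Introduction}

Grothendieck's theory of smooth and proper functors~\cite{PS} tells us when homotopy Kan extensions commute with inverse images. The answer is expressed by means of a class of ``aspheric'' categories, and Maltsiniotis has isolated in~\cite{M} what is required of such a class. It must contain the categories with a final object, and it must contain $A$ whenever there is a functor $A\to B$ such that it contains $B$ and all the categories $A/b$. He calls such a class a \emph{right asphericity structure}. Every basic localizer provides one.
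\medbreak

The three operations $u^*$, $u_!$ and $u_*$ raise one more commutation problem, that of left extensions with right extensions. Its basic case is the interchange of homotopy colimits and homotopy limits. In what follows, ``category'' means ``small $\infty$-category'', $\Sp$ is the $\infty$-category of spaces, and $|J|$ is the homotopy type of a category~$J$.

\begin{defin}
For two categories $I$ and $J$, we write $I\perp J$ if the canonical map
$$\colim_J\,\lim_I X\longrightarrow\lim_I\,\colim_J X$$
is an equivalence for every $X:I\times J\to\Sp$. For a set $\D$ of categories, $\D^\perp$ is the class of those $J$ such that $I\perp J$ for every $I$ in $\D$.
\end{defin}

The classes $\D^\perp$ are the filtering classes of Rezk~\cite{R1},~\cite{R2}, and they are right asphericity structures. Three sources of commutation are classical.
\begin{itemize}
\item[(\emph{a})] Finite products commute with sifted colimits.
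\item[(\emph{b})] For a regular cardinal $\kappa$, $\kappa$-small limits commute with $\kappa$-filtered colimits.
\item[(\emph{c})] Limits indexed by $I$ commute with colimits indexed by a space $B$ if and only if $B$ is $|I|$-\emph{null}, \emph{i.e.}~$B\to\Map(|I|,B)$ is an equivalence.
\end{itemize}
One could expect many others. There are many shapes of limit, such as the homotopy fixed points of a group, from which neither products nor pullbacks can be built. Our main theorem says that, outside~(\emph{a}), only filtered colimits and~(\emph{c}) ever occur.
\medbreak

We call $I$ \emph{absolute} if its idempotent completion has an initial object, and \emph{elementary} if it is a finite sum of absolute categories. Borrowing a word from Rezk, we call $J$ \emph{distilled} if the category $a\bs J$ is filtered for every object $a$. A colimit indexed by such a category is a colimit over $|J|$ of filtered colimits~(\ref{distilled}).

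\begin{thmA}
Let $I$ and $J$ be two categories.
\begin{itemize}
\item[(a)] Suppose that $I$ is the sum of $n$ absolute categories, $n$ finite. Then $I\perp J$ if and only if $n=0$ and $|J|$ is contractible, or $n=1$, or $n\geq2$ and $J$ is sifted or empty.
\item[(b)] Suppose that $I$ is not elementary. Then $I\perp J$ if and only if $J$ is distilled, $|J|$ is $|I|$-null, and $I\perp a\bs J$ for every object $a$ of $J$.
\end{itemize}
\end{thmA}

In particular, \emph{colimits which commute with one non-elementary shape of limit commute with pullbacks}. The last condition in~(b) concerns filtered colimits only. It can be made explicit when $I$ is countable, \emph{i.e.}~generated by a countable simplicial set. Let us say that $I$ is $\kappa$-\emph{bounded} if the final object of $\Fun(I,\Sp)$ is $\kappa$-compact, that is, a retract of a $\kappa$-small colimit of representable functors.

\begin{corB}
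Let $I$ be a countable non-elementary category. Set $\kappa=\aleph_0$ if $I$ is $\aleph_0$-bounded, and $\kappa=\aleph_1$ otherwise. For any category $J$, we have $I\perp J$ if and only if $|J|$ is $|I|$-null and all the categories $a\bs J$ are $\kappa$-filtered.
\end{corB}

For instance, $J$-colimits commute with totalizations if and only if they commute with limits of towers, if and only if all the $a\bs J$ are $\aleph_1$-filtered. They commute with the homotopy fixed points of a non-trivial finite group $G$ if and only if, in addition, $|J|$ is $BG$-null. For uncountable $I$, we do not describe all the filtered $J$ such that $I\perp J$, and example~\ref{exotic} shows that these are not always governed by a cardinal.
\medbreak

This last phenomenon disappears for the classes on which generalized theories of accessible categories are based. Following Ad\'amek, Borceux, Lack and Rosick\'y~\cite{ABLR}, and Rezk~\cite{R2} for $\infty$-categories, a set $\D$ of categories is a \emph{sound doctrine} if $J$ belongs to $\D^\perp$ as soon as every diagram $\op{I}\to J$, with $I$ in $\D$, has a weakly contractible category of cocones. For an infinite regular cardinal $\kappa$ and a set $\Nul$ of $\kappa$-small spaces, let $\Asph(\kappa,\Nul)$ be the class of categories $J$ such that all the $a\bs J$ are $\kappa$-filtered and $|J|$ is null for every member of $\Nul$.

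\begin{thmC}
The classes $\D^\perp$, for $\D$ a sound doctrine, are exactly the classes $\Asph(\kappa,\Nul)$ and the following four: all categories, weakly contractible categories, sifted categories, and categories which are sifted or empty.
\end{thmC}

The set $\Nul$ matters only through the basic localizer that it generates~(\ref{localizer}). Thus, with four exceptions, these asphericity structures are described by a cardinal and a basic localizer. We also solve the problem in the original setting of~\cite{ABLR}, where commutation takes place in sets. There, the familiar examples turn out to be the only ones (theorem~\ref{sets}).
\medbreak

Commutation in sets has been studied by Foltz~\cite{Fo} and by Bjerrum, Johnstone, Leinster and Sawin~\cite{BJLS}, who obtain infinitely many closed classes from groups. The use of an amalgamation property of $J$ as a first obstruction comes from that line of work. Ad\'amek, Koubek and Velebil~\cite{AKV} proved that non-empty colimits of sets which commute with countable products are filtered; proposition~\ref{products} is the homotopical counterpart of their result. For spaces, the closest work is that of Rezk~\cite{R1},~\cite{R2}, who set up the theory and studied its main examples, among them the colimits which commute with pullbacks. We claim no novelty for the first section. To our knowledge, the necessity of the conditions of theorem~A~(b) for an arbitrary $I$, and the completeness of the two lists of sound doctrines, are new.
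\medbreak

The first section fixes notation and treats distilled categories. In the second, we show that a category is distilled provided it satisfies two conditions, one on monomorphisms and one on parallel arrows. The third section is the heart of the paper: it derives both conditions from commutation with any connected limit which is not absolute. The fourth, independent of the third up to its last paragraph, does the same for countable products and completes the proof of theorem~A. The fifth deals with filtered colimits, and the last with sound doctrines.

\section{Commutation and asphericity structures}

\begin{paragr}\label{conv}
We use the language of~\cite{HTT}. Limits, colimits and fibers are homotopical. A monomorphism of spaces is an inclusion of components. A space is \emph{acyclic} if it is non-empty and its reduced integral homology vanishes, and $\kappa$-\emph{small} if it is the homotopy type of a simplicial set with fewer than $\kappa$ non-degenerate simplices. We write $\ho J$ for the homotopy category of $J$, and $h^a=J(a,-)$.

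A category is $\kappa$-filtered if and only if its colimits commute with $\kappa$-small limits in $\Sp$~\cite[5.3.3.3]{HTT}. A category $K$ is filtered if and only if every finite set of objects maps to a common object and every map $S^n\to K(b,c)$, $n\geq0$, becomes null-homotopic after composition with some arrow $c\to d$~\cite[5.3.1.1, 5.3.1.13]{HTT}.
\end{paragr}

\begin{paragr}\label{notation}
Given $I$ and $J$, we set
$$\E=\Fun(I,\Sp)\ ,\qquad\Gamma=\lim_I=\Map(1,-)\ ,\qquad\Phi=\colim_J\ ,$$
where $1$ is the final diagram. We have $\Phi h^a\simeq *$ and $\Phi1\simeq|J|$. A point of $\Gamma X$ is a \emph{section} of $X$. A space $F$ is also regarded as a constant object of $\E$, so that $\Gamma F=\Map(|I|,F)$. The category $I$ is absolute if and only if some $h^i$ has a section. In that case, $\Gamma$ is a retract of the evaluation at $i$, and preserves all colimits.

Let $p:K=a\bs J\to J$ be the projection. The functor $p_!$ identifies diagrams on $K$ with diagrams on $J$ over $h^a$. The fiber of $p_!Y(j)\to h^a(j)$ at $u$ is $Y_u$, and $\colim_K=\Phi p_!$. Hence for $Y:K\to\E$ we have
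\begin{equation}\label{slice}
p_!\Gamma Y\simeq h^a\times_{\Gamma h^a}\Gamma p_!Y\ .
\end{equation}
For an object $a\to b$ of $K$, we have $b\bs K\simeq b\bs J$.
\end{paragr}

\begin{prop}\label{formal}
The class $\D^\perp$ is a right asphericity structure. If $J\to J'$ is cofinal and $J$ is in $\D^\perp$, then so is $J'$.
\end{prop}

\begin{proof}
A colimit over a category with a final object is an evaluation. For $u:A\to B$, we have $\colim_A=\colim_B\circ\, u_!$, and the values of $u_!$ are colimits over the categories $A/b$. Finally, restriction of diagrams preserves limits.
\end{proof}

\begin{prop}\label{distilled}
Let $J$ be a distilled category.
\begin{itemize}
\item[(a)] For $X:J\to\Sp$, the fiber of $\Phi X\to|J|$ at $a$ is $\colim_{a\bs J}X$. The functor $\Phi$ preserves pullbacks.
\item[(b)] We have $I\perp J$ if and only if $|J|$ is $|I|$-null and $I\perp a\bs J$ for all $a$.
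\end{itemize}
\end{prop}

\begin{proof}
(a) Since $1=\colim_{a\in\op J}h^a$, the space $\Phi X$ is the colimit over $\op J$ of the spaces $\Phi(h^a\times X)=\colim_{a\bs J}X$. For an arrow $a\to b$, the functor $b\bs J\to a\bs J$ is cofinal, because $a\bs J$ is filtered. So this diagram on $\op J$ inverts all arrows, and its values are the fibers of the map from its colimit to $|J|$. The second assertion can be checked on these fibers, which are filtered colimits.

(b) For $X:J\to\E$, consider the square
\begin{equation}\label{square}
\vcenter{\xymatrix{\Phi\Gamma X\ar[r]\ar[d]&\Gamma\Phi X\ar[d]\\ |J|\ar[r]&\Gamma|J|\ .}}
\end{equation}
By~(a), the map induced on the vertical fibers at $a$ is the comparison map for the restriction of $X$ to $a\bs J$. The conditions are therefore sufficient. Conversely, suppose $I\perp J$. Taking $X=1$ shows that $|J|$ is $|I|$-null. Since $\Phi h^a$ and $\Phi\Gamma h^a\simeq\Gamma\Phi h^a$ are contractible, applying $\Phi$ to~\eqref{slice} gives
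$$\Phi p_!\Gamma Y\simeq\Phi\Gamma p_!Y\simeq\Gamma\Phi p_!Y\ ,$$
that is, $I\perp a\bs J$.
\end{proof}

\begin{example}\label{localizer}
A space $B$ is distilled, and $I\perp B$ if and only if $B$ is $|I|$-null. Let $\Nul$ be a set of spaces. The functors between ordinary categories which are inverted by $\Map(|-|,B)$ for all $\Nul$-null $B$ form a basic localizer $\W$. By Cisinski's theory~\cite{Ci}, it is generated by the arrows $A\to e$ to the final category with $|A|$ in $\Nul$, so it is of the kind which occurs in~\cite[example 2.3]{M}. The $\W$-aspheric categories are thus the shapes of limit which commute with all $\Nul$-null spaces.
\end{example}

\section{A criterion for distilled categories}

\begin{paragr}
We consider two conditions on a category $J$.
\begin{itemize}
\item[\textsf{Di1}] For every monomorphism $Z\to Y$ of $\Fun(J,\Sp)$, each fiber of $\Phi Z\to\Phi Y$ is empty or acyclic.
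\item[\textsf{Di2}] For every object $a$ and all parallel arrows $x,y$ of $\ho(a\bs J)$, there is an arrow $v$ such that $vx=vy$.
\end{itemize}
By~\ref{notation}, both pass from $J$ to the categories $a\bs J$.
\end{paragr}

\begin{paragr}\label{amalg}
We say that $J$ \emph{has amalgamation} if every span $b\leftarrow a\to c$ can be completed to a commutative square. This too passes to the $a\bs J$. Condition \textsf{Di1} implies amalgamation. Otherwise the images $Z_b$ and $Z_c$ of $h^b$ and $h^c$ in $h^a$ would be disjoint, and the monomorphism $Z_b\amalg Z_c\to h^a$ would give the disconnected fiber $\Phi Z_b\amalg\Phi Z_c$.

Consider a property of the elements of a diagram on $J$ which is preserved by the arrows of $J$. We say that $z$ has it \emph{eventually} if $vz$ has it for some arrow $v$. If $J$ has amalgamation, then for any arrow $w$, the element $z$ has the property eventually if and only if $wz$ does. Moreover, finitely many eventual properties of elements over the same object can be achieved by a single arrow.
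\end{paragr}

\begin{lemma}\label{image}
Suppose that $J$ has amalgamation, and let $f:Z\to Z'$ be a map of $\Fun(J,\Sp)$. A point of $Z'(j)$ whose class in $\pi_0\Phi Z'$ comes from $\pi_0\Phi Z$ is eventually in the image of $\pi_0f$.
\end{lemma}

\begin{proof}
The points which are eventually in the image, and those which are not, form two subdiagrams with sum $Z'$. The functor $\Phi$ preserves this sum.
\end{proof}

\begin{prop}\label{criterion}
A category satisfying \textsf{\textup{Di1}} and \textsf{\textup{Di2}} is distilled.
\end{prop}

\begin{proof}
Let $K=a\bs J$. It has an initial object, so it is weakly contractible. By amalgamation and \textsf{Di2}, the ordinary categories $\ho K$ and $\ho(b\bs K)$ are filtered. For a diagram $M$ of abelian groups on $K$, let $H_*(K;M)$ be the homology of its colimit in the derived $\infty$-category of $\Z$.
\smallbreak

\emph{a}) \emph{We have $H_n(K;M)=0$ for $n>0$.} Call $M$ \emph{evanescent} if all its elements are eventually zero. Suppose that this is so, and let $m\in M(c)$. Set $Y=\pi_0K(c,-)$, and let $Z\subset Y$ consist of the arrows which kill $m$. Since $Z$ is non-empty and $\colim_KY$ is connected, \textsf{Di1} shows that $\colim_KZ\to\colim_KY$ is a homology isomorphism. Hence the diagram $\Z[Y]/\Z[Z]$ has no homology. It is evanescent, and it has a map to $M$ whose image contains $m$. Summing over all $m$, we get an exact sequence
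$$0\longrightarrow M'\longrightarrow P\longrightarrow M\longrightarrow0$$
of evanescent diagrams with $H_*(K;P)=0$. By induction on the degree, evanescent diagrams have no homology at all.

For an arbitrary $M$, the map to the constant diagram $\colim_{\ho K}M$ has evanescent kernel and cokernel, because $\ho K$ is filtered. A constant diagram has no higher homology, and the assertion follows.
\smallbreak

\emph{b}) \emph{Every reduced homology class of $K(b,c)$ is eventually zero.} In degree $0$, this follows from \textsf{Di2}. For $q>0$, the spectral sequence of the colimit degenerates by~(\emph{a}), and gives
$$\colim_{\ho K}H_q(K(b,-))\simeq H_q\bigl(\colim_KK(b,-)\bigr)=0\ .$$

\emph{c}) \emph{Any two elements $\gamma,\delta$ of $\pi_1(K(b,c),u)$ eventually commute.} The groups $\pi_1(K(b,c),u)$ form a functor on $\ho(b\bs K)$. The loop $\gamma$ defines an automorphism of the object $u$, lying over the identity of $c$, which acts on this group by conjugation by $\gamma$. As $\ho(b\bs K)$ is filtered, some arrow coequalizes this automorphism and the identity. This arrow kills $[\gamma,\delta]$.
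\smallbreak

\emph{d}) Let $T_0=S^n\to K(b,c_0)$ be a map. Suppose that a finite complex $T_m$ and a map $T_m\to K(b,c_m)$ have been constructed. By~(\emph{b}) and~(\emph{c}), some arrow $c_m\to c_{m+1}$ kills the reduced homology of $T_m$ and the commutators of finite generating sets of its fundamental groups. These finitely many classes already die in a connected finite complex $T_{m+1}\supset T_m$ through which the map to $K(b,c_{m+1})$ factors. The union of the $T_m$ is acyclic and has an abelian fundamental group, so it is contractible. Hence $T_0\to T_m$ is null-homotopic for some $m$. By~\ref{conv}, $K$ is filtered.
\end{proof}

\begin{paragr}\label{failure}
Suppose that $J$ has amalgamation but does not satisfy \textsf{Di2}. We can then choose $K=a\bs J$ and arrows $x,y:b\to k$ of $\ho K$ which no arrow coequalizes. For an object $l$ of $K$, let $S_l$ be the quotient of $\pi_0K(b,l)$ by eventual equality. By amalgamation, this is a diagram of sets on $K$, and its transition maps are \emph{injective}. The elements $x$ and $y$ of $S_k$ are distinct, although both are images of $1_b\in S_b$. We shall use this notation in the next two sections.
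\end{paragr}

\section{Connected limits}

\noindent
\emph{Throughout this section, $I$ is a connected category which is not absolute.}

\begin{paragr}\label{cells}
As $I$ is connected, $\Gamma$ preserves sums. In particular, no sum of representable functors has a section. Let $V_0=\coprod_ih^i$. Let $V_n$ be obtained from $V_{n-1}$ by attaching a cell $h^i\times D^n$ for every object $i$ and every homotopy class of maps $S^{n-1}\to V_{n-1}(i)$. The values of $V_n$ are $(n-1)$-connected, so $\colim_nV_n=1$.

For a diagram $M$ of abelian groups on $I$, we set $H^n(I;M)=\pi_0\Gamma K(M,n)$. We shall use the following standard obstruction theory, which comes from the Postnikov tower and the classification of gerbes~\cite[7.2.2]{HTT}. Let $X$ be an object of $\E$ with simply connected values. If $H^{r+1}(I;\pi_rX)=0$ for all $r\geq2$, then $X$ has a section. If moreover $H^r(I;\pi_rX)=0$ for all $r\geq2$, then $\Gamma X$ is connected.
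\end{paragr}

\begin{lemma}\label{split}
Let $T\to D$ be a map of $\E$ giving a cofiber sequence $T_+\to D_+\to\Sigma R_+$. Let $s$ be a section of $D$, and $F$ a pointed space. If the composite
$$g:F\xrightarrow{\ s\ }D_+\wedge F\longrightarrow\Sigma R_+\wedge F$$
is null, then the projection $\Sigma T_+\wedge F\to\Sigma F$ has a right inverse.
\end{lemma}

\begin{proof}
Since $g$ is null, the connecting map from the cofiber $C_g$ to $\Sigma F$ has a right inverse. By naturality of Puppe sequences, the composite $C_g\to\Sigma F\to\Sigma D_+\wedge F$ factors, up to sign, through $\Sigma T_+\wedge F$. Hence so does $\Sigma F\to\Sigma D_+\wedge F$, which is a right inverse of the projection to $\Sigma F$.
\end{proof}

\begin{lemma}\label{join}
Let $F$ be a non-empty space. Suppose that for every object $U$ of $\E$ without sections, the inclusion of $F$ in the join $U*F$ induces an equivalence $\Gamma F\to\Gamma(U*F)$. Then $F$ is acyclic.
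\end{lemma}

\begin{proof}
Choose a base point of $F$. The join $U*F$ is then the cofiber of the projection $U_+\wedge F\to F$. It follows that $(U\amalg U)*F$ is the cofiber of the null map $U_+\wedge F\to F\to U*F$. So the connecting map
$$(U\amalg U)*F\longrightarrow\Sigma U_+\wedge F\ ,$$
which is null on $F$, has a right inverse. If $U$ has no section, neither has $U\amalg U$, and the hypothesis shows that $\Gamma(\Sigma U_+\wedge F)$ is contractible. Consequently, every pointed map from a constant diagram to $\Sigma U_+\wedge F$ is null.

Next, there is a cofiber sequence $T_+\to D_+\to\Sigma R_+$ in which $D$ has a section while $T$ and $R$ have none. If no $V_n$ has a section, take for $D\simeq1$ their mapping telescope, with $T=R=\coprod_nV_n$. Otherwise, let $D=V_n$ be the first which has one. Then $n\geq1$, and $D$ is obtained by attaching $Q\times D^n$ to $V_{n-1}$, where $Q$ is a sum of representable functors. Take $T=V_{n-1}\amalg Q$ and $R=Q\times S^{n-1}$.

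The map $g$ of lemma~\ref{split} is null by the first paragraph. So the identity of $\Sigma F$ factors through a map $\Sigma F\to\Sigma T_+\wedge F$, which is null for the same reason. Thus $\Sigma F$ is contractible.
\end{proof}

In the case of the telescope, the map $D_+\to\Sigma R_+$ is a version for diagrams of the universal phantom map of Gray and McGibbon~\cite{GM}.

\begin{prop}\label{connmono}
If $I\perp J$, then $J$ satisfies \textsf{\textup{Di1}}.
\end{prop}

\begin{proof}
Let $Z\to Y$ be a monomorphism of $\Fun(J,\Sp)$, and $U$ an object of $\E$ without sections. Define $X:J\to\E$ as the pushout
$$X=Z\amalg_{U\times Z}(U\times Y)\ .$$
The object $X_j$ is the sum of $Z_j$ and of the product of $U$ with the complement of $Z_j$ in $Y_j$. Hence $\Gamma Z\to\Gamma X$ is an equivalence, and by commutation so is $\Gamma\Phi Z\to\Gamma\Phi X$. This is a map over $\Gamma\Phi Y$. Let $F$ be the fiber of $\Phi Z\to\Phi Y$ at some point. The fiber of $\Phi X\to\Phi Y$ at the same point is $U*F$. Passing to fibers, we see that $\Gamma F\to\Gamma(U*F)$ is an equivalence, and lemma~\ref{join} applies.
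\end{proof}

We do not know yet that $I\perp J$ implies $I\perp a\bs J$. The next lemma is a sufficient substitute.

\begin{lemma}\label{test}
Suppose that $I\perp J$. Let $K=a\bs J$ and $Y:K\to\E$.
\begin{itemize}
\item[(a)] If $\colim_KY$ has a section, then some $Y_l$ has a section.
\item[(b)] If $Y$ is pointed, then a section of $Y_k$ which is null in $\colim_KY$ is eventually null.
\end{itemize}
\end{lemma}

\begin{proof}
The category $J$ has amalgamation by~\ref{connmono}, and $\Gamma\colim_KY\simeq\Phi\Gamma p_!Y$.

(a) Some space $\Gamma p_!Y(j)$ is non-empty. Since $\Phi\Gamma h^a$ is contractible, lemma~\ref{image} shows that every point of $\Gamma h^a$ eventually comes from $h^a$. We conclude by~\eqref{slice}.

(b) The base point gives a right inverse $\sigma$ of the map $\Gamma p_!Y\to\Gamma h^a$, whose fiber at $l$ is $\Gamma Y_l$. By lemma~\ref{image}, our section is eventually in the image of $\pi_0\sigma$. In a fibration with a right inverse $\sigma$, a point which can be joined to the image of $\sigma$ can be joined to it within its own fiber.
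\end{proof}

\begin{thm}\label{connected}
If $I\perp J$, then $J$ is distilled.
\end{thm}

\begin{proof}
By propositions~\ref{criterion} and~\ref{connmono}, it remains to prove \textsf{Di2}. Suppose that it fails, and adopt the notation of~\ref{failure}. We shall construct a section of $V_0$, contradicting~\ref{cells}. Since $K$ is weakly contractible, pointed and unpointed colimits over $K$ agree.
\smallbreak

\emph{a}) \emph{For every pointed object $X$ of $\E$, the space $\Gamma\Sigma X$ is connected.} Let $B_l$ be the unreduced suspension of $K(b,l)$, pointed at one pole, and set $Y_l=X\wedge B_l$. The colimit of $B$ is contractible, hence so is that of $Y$. The pair $(x,y)$ defines a map $S^1\to B_k$. For every arrow $k\to l$, the images of $x$ and $y$ lie in different components of $K(b,l)$, so that $S^1\to B_l$ has a pointed retraction. By lemma~\ref{test}~(b), a section of $\Sigma X$ becomes null in some $Y_l$. Applying the retraction, we see that it is null.
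\smallbreak

\emph{b}) \emph{There is an integer $m$ such that $H^n(I;-)=0$ for $n>m$.} Apply lemma~\ref{split} to the telescope $D\simeq1$, with $T=R=\coprod_{r\geq1}V_r$ and $F=S^0$. By~(\emph{a}), the map $\Sigma T_+\to S^1$ has a right inverse. Taking chains, we get a right inverse $\sigma$ of the augmentation
$$\bigoplus_{r\geq1}C_*(V_r)\longrightarrow\bigoplus_{r\geq1}\Z\longrightarrow\Z$$
among the diagrams on $I$ with values in the derived $\infty$-category of $\Z$. As $I$ is connected, homotopy classes of maps of constant diagrams $\Z\to\bigoplus_r\Z$ are just elements of $\bigoplus_r\Z$. The element defined by $\sigma$ is supported in $r\leq m$, for some $m$. So the summand indexed by $r>m$ contributes nothing to the composite, and $\Z$ is a retract of $\bigoplus_{r\leq m}C_*(V_r)$. Thus $H^n(I;M)$ is a retract of
$$\bigoplus_{r\leq m}\pi_0\Map(V_r,K(M,n))\ .$$
This group vanishes for $n>m$, since $V_r$ is made of cells of dimension at most $r$.
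\smallbreak

\emph{c}) \emph{We have $H^n(I;-)=0$ for $n\geq2$.} Otherwise, let $n\geq2$ be the greatest integer for which some $H^n(I;M)$ is non-zero. The functor $H^n(I;-)$ is right exact, so $H^n(I;\Z[A])\neq0$, where $A$ is the diagram of sets underlying $M$. The $n$-truncation of $\Sigma^nA_+$ is $K(\Z[A],n)$. Every section of the latter lifts to $\Sigma^nA_+$, by~\ref{cells} applied to the fiber over this section. This contradicts~(\emph{a}).

It follows from~\ref{cells} that \emph{$\Gamma X$ is non-empty and connected whenever $X$ has simply connected values}.
\smallbreak

\emph{d}) \emph{We have $H^1(I;M)=0$ for all $M$.} Set $Y_l=B(M\otimes\Z[S_l])$ and $C=\colim_KY$. The homomorphism $m\mapsto m\otimes(x-y)$ defines a map $BM\to Y_k$. Its composite with any transition map $Y_k\to Y_l$ has a retraction, given by the coefficient of $x$. On the other hand, $BM\to C$ is trivial on fundamental groups, since $m\otimes x$ and $m\otimes y$ are both images of $m\otimes1_b$. It therefore lifts to the universal cover of the pointed diagram $C$, all of whose sections are null by~(\emph{c}). By lemma~\ref{test}~(b), a section of $BM$ becomes null in some $Y_l$, and so it is null.
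\smallbreak

\emph{e}) \emph{Every diagram of non-empty sets on $I$ has a section.} By~(\emph{d}), the limit functor on diagrams of abelian groups over the connected ordinary category $\ho I$ is exact. A theorem of Laudal~\cite{La} asserts that, in this case, the idempotent completion of $\ho I$ has an initial object. In other words, some diagram $\pi_0h^i$ has a section. This diagram maps to every diagram of non-empty sets.

If $I$ is an ordinary category, this is already the desired contradiction. In general, we still have to deal with fundamental groups, which may be perfect.
\smallbreak

\emph{f}) \emph{Every diagram $V$ of connected $1$-types on $I$ has a section.} Let $N_l$ be the Heisenberg group generated by a central element $c$ and by elements $\lambda_s,\mu_s$, $s\in S_l$, where all the generators commute except that $[\lambda_s,\mu_s]=c$. The element $c$ has infinite order. These groups form a diagram on $K$, because the transition maps of $S$ are injective. Let $LV=\Map(S^1,V)$, and define $Y_l$ by the pushout
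$$\xymatrix{LV\times S^1\ar[r]^-{1\times c}\ar[d]_{\mathrm{ev}}&LV\times BN_l\ar[d]\\ V\ar[r]&Y_l\ .}$$

The values of $Y_l$ are connected, and $V\to Y_l$ is injective on fundamental groups. Indeed, if $V(i)=BG$, the components of $LV(i)$ are the classifying spaces of the centralizers $G_g$, for $g$ running over the conjugacy classes of $G$. By van Kampen's theorem, $\pi_1Y_l(i)$ is obtained by amalgamating $G$, along each $G_g$, with the central quotient
$$(G_g\times N_l)\big/\langle(g^{-1},c)\rangle\ .$$
The group $G_g$ embeds in this quotient since $c$ has infinite order. Hence $G$ embeds in the amalgam.

The colimit $C=\colim_KY$ is the same pushout with $BN_l$ replaced by $\colim_KBN$. In the fundamental group of this last space we have $\mu_x=\mu_y$, whence
$$c=[\lambda_x,\mu_x]=[\lambda_x,\mu_y]=1\ .$$
So $V\to C$ is trivial on fundamental groups. Factor it as a map $V\to V'$ with connected fibers followed by a map $V'\to C$ with discrete fibers. The values of $V'$ are simply connected. By~(\emph{c}), $V'$ has a section, and therefore so has $C$. By lemma~\ref{test}~(a), some $Y_l$ has a section, and therefore so has its $1$-truncation $\tau_{\leq1}Y_l$. By the injectivity proved above, the fiber of $V\to\tau_{\leq1}Y_l$ over this section is a diagram of non-empty sets. It has a section by~(\emph{e}), and thus so has $V$.
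\smallbreak

\emph{g}) By~(\emph{e}), $\pi_0V_0$ has a section. By~(\emph{f}), applied to the fiber, it lifts to $\tau_{\leq1}V_0$. By~(\emph{c}), it lifts further to $V_0$.
\end{proof}

\section{Infinite products}

\begin{prop}\label{products}
If $J$-colimits commute with countably infinite products, then $J$ is distilled.
\end{prop}

\begin{proof}
We check the two conditions of proposition~\ref{criterion}.
\smallbreak

\textsf{Di1}. Let $Z\to Y$ be a monomorphism, and $F$ a non-empty fiber of $\Phi Z\to\Phi Y$. For a subset $E$ of $\N$, set $W_E=Z\amalg_{E\times Z}(E\times Y)$. This is a subdiagram of $W_\N$, and every point of $W_\N$ lies in some $W_{\{e\}}$. Hence $(W_\N)^\N$ is the directed union of the subdiagrams $\prod_nW_{E_n}$, where $(E_n)$ runs over the sequences of finite subsets \emph{of bounded cardinality}. Applying $\Phi$ and taking fibers over $(\Phi Y)^\N$, we obtain an equivalence
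$$\colim_{(E_n)}\ \prod_n\,(E_n*F)\longrightarrow(\N*F)^\N\ .$$
Suppose that $F$ has a first non-zero reduced homology group $H=\widetilde H_m(F)$. Then $\N*F$ is $m$-connected, and
$$H_{m+1}(\N*F)=\ker\Bigl(\bigoplus_\N H\to H\Bigr)\ .$$
By the Hurewicz theorem, there are maps $f_n:S^{m+1}\to\N*F$ whose classes have at least $n$ non-zero coordinates. By compactness of the sphere, the map $(f_n)$ factors up to homotopy through one of the products $\prod_n(E_n*F)$. Then $E_n$ has at least $n$ elements for every $n$, which is absurd.
\smallbreak

\textsf{Di2}. Suppose that it fails, and adopt the notation of~\ref{failure}. Let $F_l$ be the free group on $S_l$, and set $X=p_!BF$. The generators $x$ and $y$ of $F_k$ have the same image in the fundamental group of $\Phi X=\colim_KBF$, so that $w=xyxy^{-3}$ is trivial there. The loop $(w^n)_{n\in\N}$ is therefore trivial in $\Phi(X^\N)\simeq(\Phi X)^\N$.

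We detect this loop with a quasi-morphism due to Rolli~\cite{Ro}. For a word $g=s_1^{e_1}\cdots s_r^{e_r}$ of $F_l$, with $s_t\neq s_{t+1}$ and $e_t\neq0$, let $\varphi(g)$ be the sum of the signs of the $e_t$. When two words are multiplied, the syllables which cancel have opposite signs, and at most two syllables merge. Hence
$$|\varphi(gg')-\varphi(g)-\varphi(g')|\leq3\ .$$
Moreover, $\varphi$ is invariant under the transition maps, which are injective on generators.

Now $\Phi(X^\N)$ is the colimit of the spaces $B\bigl(\prod_nF_{u_n}\bigr)$ over the category of elements $(u_n)$ of $(h^a)^\N$. Let $Q$ be the quotient of $\Z^\N$ by the subgroup of bounded sequences. The function $\varphi$ defines compatible homomorphisms $\prod_nF_{u_n}\to Q$, hence a map $\Phi(X^\N)\to BQ$. This map sends our loop to the class of the sequence $\varphi(w^n)=2n$, which is not zero. This is a contradiction.
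\end{proof}

\begin{paragr}\label{proofA}
\emph{Proof of theorem A.} The theorem is immediate if $I$ or $J$ is empty, so we assume that neither is. Let $I_s$, $s\in P$, be the components of $I$.

Suppose that $P$ has at least two elements and that $I\perp J$. The discrete category $P$ is a retract of $I$. For a diagram on $P\times J$, the comparison map is thus a retract of the comparison map of its inverse image on $I\times J$. Hence $P\perp J$. In particular, the diagonal $|J|\to|J|^P$ is an equivalence, so $|J|$ is contractible. Extending diagrams by the value $*$, we deduce that $I_s\perp J$ for every $s$, and that $P'\perp J$ for every subset $P'$ of $P$. In particular, $J$ is sifted.

Since absolute limits commute with all colimits, assertion~(a) follows. If $I$ is not elementary and $I\perp J$, the above shows that $J$-colimits commute either with a connected limit which is not absolute or with countably infinite products. By theorem~\ref{connected} or proposition~\ref{products}, $J$ is distilled. Assertion~(b) now follows from proposition~\ref{distilled}.\qed
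\end{paragr}

\section{Filtered colimits}

\begin{paragr}\label{bounded}
If $I$ is $\kappa$-bounded and $K$ is $\kappa$-filtered, then $I\perp K$ by definition. For the converse statements, we need two remarks.

First, let $I$ be generated by a simplicial set. For a subcomplex $A$, let $P_A$ be the colimit over $\op A$ of the functors $h^i$. The object $1$ of $\E$ is the colimit of the $P_A$ over any directed family of subcomplexes which exhausts the simplicial set. If these are $\mu$-small and $\Gamma$ preserves this colimit, then some $P_A$ has a section, so $I$ is $\mu$-bounded.

Secondly, a functor from a filtered category to an ordered set is cofinal as soon as every element is below some value of the functor. Indeed, the comma categories to be examined are then non-empty cosieves of a filtered category, and so they are filtered.
\end{paragr}

\begin{lemma}\label{chain}
Let $J$ be a distilled category and $\kappa$ an infinite regular cardinal. If the categories $a\bs J$ are not all $\kappa$-filtered, then one of them has a cofinal functor to an infinite regular cardinal $\mu<\kappa$, viewed as an ordered set. In particular, $I\perp J$ implies $I\perp\mu$.
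\end{lemma}

\begin{proof}
Necessarily $\kappa>\aleph_0$. Call a set of objects \emph{dominated} if its members map to a common object. Suppose first that in every $a\bs J$, every set of fewer than $\kappa$ objects is dominated. Then fewer than $\kappa$ eventual properties can always be achieved by a single arrow. We show that each $K=a\bs J$ is then $\kappa$-filtered.

Every sequence $l_0\to l_1\to\cdots$ in $K$ has a cocone. Indeed, choose arrows from the $l_n$ to a common object. Each of the resulting triangles commutes eventually, so we may assume that all of them commute up to homotopy. This suffices, since the category $\omega$ is free.

Now let $d:A\to K$ be a diagram, with $A$ a $\kappa$-small simplicial set. For a simplicial set $A'$ over $A$, let $Z_{A'}(l)$ be the space of cocones on $A'$ with vertex $l$. If $A'$ is finite, then $Z_{A'}$ is a finite limit of representable functors, so its colimit over $K$ is contractible. By lemma~\ref{image}, a cocone on the boundary of a simplex eventually extends to this simplex. We thus construct a sequence $l_0\to l_1\to\cdots$ and cocones on the skeleta $A_n$ with vertices $l_n$, each extending the image of the previous one. If $l$ is the vertex of a cocone on this sequence, we obtain a point of $\lim_nZ_{A_n}(l)=Z_A(l)$. So $K$ is $\kappa$-filtered.

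The hypothesis of the lemma therefore gives a category $K=a\bs J$ and a set $\{k_\xi\}_{\xi<\mu}$ of objects which is not dominated, with $\mu<\kappa$. Take $\mu$ minimal. It is infinite since $K$ is filtered, and regular by minimality. Send an object $l$ to the least $\xi$ for which there is no arrow $k_\xi\to l$. This is a functor $K\to\mu$ with unbounded image, and it is cofinal by~\ref{bounded}. The last assertion follows from propositions~\ref{distilled} and~\ref{formal}.
\end{proof}

\begin{paragr}
\emph{Proof of corollary B.} The category $I$ is $\kappa$-bounded, so the conditions are sufficient by theorem~A. Conversely, suppose $I\perp J$. By the same theorem, $J$ is distilled and $|J|$ is $|I|$-null. If some $a\bs J$ is not $\aleph_1$-filtered, then $I\perp\omega$ by lemma~\ref{chain}. A countable simplicial set is the union of a sequence of finite subcomplexes, so $I$ is then $\aleph_0$-bounded by~\ref{bounded}.\qed
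\end{paragr}

\begin{example}\label{exotic}
Here is a category $I$ such that $I\perp\omega$, although $I$ is not $\aleph_0$-bounded. For $\alpha<\omega_1$, let $G_\alpha$ be the group of permutations of the set $\aleph_{\omega_1}$ which move at most $\aleph_\alpha$ points, and let $G$ be the union of the $G_\alpha$. It is a directed union of symmetric groups of infinite sets. These are acyclic~\cite{HM}, hence so is $G$. By Baer's theorem~\cite{Ba}, the normal subgroup generated by a permutation moving exactly $\aleph_\alpha$ points is $G_\alpha$. So $G$ is not the union of an increasing sequence of proper normal subgroups.

Let $I$ have two objects $0$ and $1$, with $I(0,1)=BG$ and no other arrows than identities. We have
$$\Gamma X=X_0\times_{\Map(BG,X_1)}X_1\ .$$
Since $BG$ is acyclic, every simply connected space is $BG$-null. Hence $\Gamma X$ is the union of those components of $X_0$ for which the associated homomorphism $G\to\pi_1X_1$ is trivial. If such a homomorphism becomes trivial in a sequential colimit, it does so at a finite stage, by the above. Thus $I\perp\omega$. On the other hand, the diagrams $(*,B(G/G_\alpha))$ have no sections, and their filtered colimit is $1$.
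\end{example}

\section{Sound doctrines}

\begin{paragr}\label{cocomplete}
If a diagram has a colimit, its category of cocones has an initial object. So if $\D$ is sound, every category which admits $\op I$-colimits for all $I$ in $\D$ belongs to $\D^\perp$. This is the only consequence of soundness used in the next proposition.
\end{paragr}

\begin{prop}\label{sound1}
Let $\D$ be a sound doctrine with a non-elementary member. Let $\kappa$ be the least infinite regular cardinal such that all the members of $\D$ are $\kappa$-bounded. Then $\D^\perp=\Asph(\kappa,\Nul)$ for some set $\Nul$ of $\kappa$-small spaces.
\end{prop}

\begin{proof}
Let $J$ be in $\D^\perp$. It is distilled by theorem~A, and we claim that all the $a\bs J$ are $\kappa$-filtered. If not, by lemma~\ref{chain}, the class $\D^\perp$ contains an infinite regular cardinal $\mu<\kappa$.

Let $\C\subset\Sp$ be the closure of the sets of cardinality less than $\mu$ under $\op I$-colimits, for $I$ in $\D$. It is essentially small. For every $A$ in $\C$, the functor $\Map(A,-)$ preserves colimits indexed by $\mu$. This is true of the generators, and it is stable under $\op I$-colimits because $I\perp\mu$. It follows that $\pi_0A$ has fewer than $\mu$ elements, since a surjection onto the set $\mu$ does not factor through a proper initial segment.

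Let $\Lambda$ be a set, and $[\Lambda]^{<\mu}$ the ordered set of its subsets of cardinality less than~$\mu$. The category $\C/\Lambda$ is in $\D^\perp$ by~\ref{cocomplete}. It is therefore distilled, and as it has an initial object, it is filtered. Taking images defines a functor $\C/\Lambda\to[\Lambda]^{<\mu}$, which is surjective on objects, hence cofinal~(\ref{bounded}). Thus $[\Lambda]^{<\mu}$ is in $\D^\perp$ for every $\Lambda$. Given $I$ in $\D$, take for $\Lambda$ its set of simplices, and associate with each subset the subcomplex that it generates. By~\ref{bounded}, $I$ is $\mu$-bounded. This contradicts the choice of $\kappa$ and proves the claim.

By proposition~\ref{distilled}, $\D^\perp$ consists of the $J$ such that all the $a\bs J$ are $\kappa$-filtered and $|J|$ is $|I|$-null for all $I$ in $\D$. The space $|I|=\colim_I1$ is a retract of a $\kappa$-small space, so it is $\kappa$-small if $\kappa>\aleph_0$. If $\kappa=\aleph_0$ and $I$ is non-empty, choose a base point and replace $|I|$ by $|I|\wedge S^1_+$. This space is finite, because the product of a finitely dominated space with a circle is finite~\cite{Ma}. It has the same null spaces as $|I|$, since pointed maps out of it form the free loop space of the space of pointed maps out of $|I|$.
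\end{proof}

\begin{prop}\label{sound2}
Let $\Nul$ be a set of $\kappa$-small spaces. Let $\D$ consist of the categories generated by $\kappa$-small simplicial sets which are weakly contractible or weakly equivalent to a member of $\Nul$. Then $\D$ is sound, and $\D^\perp=\Asph(\kappa,\Nul)$.
\end{prop}

\begin{proof}
We have $\Asph(\kappa,\Nul)\subset\D^\perp$ by proposition~\ref{distilled}. For $d:\op I\to J$, set $X=J(d-,-)$. Then $\Gamma\Phi X$ is contractible, and $\Phi\Gamma X$ is the homotopy type of the category of cocones on $d$. So these categories are weakly contractible when $I$ is in $\D$ and $J$ in $\D^\perp$. It remains to show that if they are all weakly contractible, then $J$ is in $\Asph(\kappa,\Nul)$.

A $\kappa$-small diagram in $a\bs J$ is a diagram in $J$ indexed by a cone, which is weakly contractible. It therefore has a cocone, and $a\bs J$ is $\kappa$-filtered. Consequently, the square~\eqref{square} is cartesian for $I$ in $\D$. Applied to $X$, it shows that the fiber of $|J|\to\Map(|I|,|J|)$ at $|d|$ is contractible.

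It is now enough to see that every map $A\to|J|$, with $A$ in $\Nul$, is of the form $|d|$ for some $I$ in $\D$ and some equivalence $|I|\simeq A$. If $\kappa=\aleph_0$, take an iterated subdivision of $A$, by simplicial approximation. If $\kappa>\aleph_0$, the category $E=J\times_{|J|}A$ satisfies $|E|\simeq A$. As $A$ is $\kappa$-compact, there is a $\kappa$-small subcomplex $E_0$ such that $|E_0|\to A$ has a right inverse $\sigma$. There are then $\kappa$-small subcomplexes $E_0\subset E_1\subset\cdots$ such that each inclusion $|E_n|\to|E_{n+1}|$ is homotopic to the composite $|E_n|\to A\to|E_0|\to|E_{n+1}|$ defined by $\sigma$. Their union is $\kappa$-small and weakly equivalent to $A$, and we take it for $\op I$.
\end{proof}

\begin{paragr}
\emph{Proof of theorem C.} If all the members of $\D$ are elementary, then $\D^\perp$ is one of the four exceptional classes, by theorem~A~(a). These classes are given by the four subsets of $\{\varnothing,\{0,1\}\}$. These subsets are sound, because both sides of $\Phi(X\times Y)\to\Phi X\times\Phi Y$ preserve colimits in each variable. The remaining cases are covered by propositions~\ref{sound1} and~\ref{sound2}.\qed
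\smallbreak

The class $\Asph(\kappa,\Nul)$ determines $\kappa$, which is the least infinite regular cardinal that it contains. It also determines the $\Nul$-null spaces, which are the spaces that it contains.
\end{paragr}

\begin{paragr}
We finish with the setting of~\cite{ABLR}. Categories are now ordinary, and $\Gamma$, $\Phi$, $\perp$ and $\kappa$-boundedness refer to diagrams of \emph{sets}. In the definition of soundness, ``weakly contractible'' is replaced by ``connected''. A category is sifted if its colimits commute with finite products of sets.
\end{paragr}

\begin{thm}\label{sets}
If $\D$ is a sound doctrine of ordinary categories, then $\D^\perp$ is one of the following classes, where $\kappa$ is an infinite regular cardinal:
\begin{itemize}
\item[(a)] all categories; connected categories; sifted categories; categories which are sifted or empty;
\item[(b)] $\kappa$-filtered categories; categories which are $\kappa$-filtered or empty; sums of $\kappa$-filtered categories.
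\end{itemize}
\end{thm}

\begin{proof}
The reduction in~\ref{proofA} applies with $\pi_0J$ in place of $|J|$. If all the members of $\D$ are elementary, it gives the classes~(a). Otherwise, it shows that every non-empty $J$ in $\D^\perp$ commutes either with a connected category $I$ which is not absolute or with countably infinite products.

Such a $J$ has amalgamation. Suppose on the contrary that $Z_b$ and $Z_c$ are disjoint, in the notation of~\ref{amalg}, and let $Z$ be their union. In the first case, set $U=\coprod_ih^i$ and $X=Z\amalg_{U\times Z}(U\times h^a)$. Then $\Gamma X=Z$, so $\Phi\Gamma X$ has two elements, whereas $\Phi X=1$ because the values of $U$ are non-empty. In the second case, let $X$ be obtained from copies $Y_n$, $n\in\N$, of $h^a$, by gluing $Y_n$ to $Y_{n+1}$ along $Z_b$ for even $n$ and along $Z_c$ for odd $n$. Then $\Phi X$ is a point. Each element of $X$ lies in one copy or in two consecutive ones. So an element of $\Phi(X^\N)$ has a sequence of indices which is well defined modulo bounded sequences, and $\Phi(X^\N)$ is not a point. Both cases are absurd.

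Let $\C$ be the closure of the three representable functors under $\op I$-colimits, for $I$ in $\D$, in the category of diagrams of sets of shape $\cdot\to\cdot\leftarrow\cdot\,$. By~\ref{cocomplete}, $\C$ is in $\D^\perp$, so it has amalgamation. The representable functors form a span whose pushout is the final diagram. Hence the final diagram maps to some object $P$ of $\C$, and is a retract of it. The functor represented by $P$ preserves $J$-colimits for every $J$ in $\D^\perp$, as in~\ref{sound1}. Therefore so does its retract, the pullback functor. It follows that the components of such a $J$ commute with all finite limits, so that they are filtered.

Define $\kappa$ as in proposition~\ref{sound1}. Since $\Phi$ preserves pullbacks, formula~\eqref{slice} shows as in~\ref{distilled} that $\D^\perp$ is stable under $J\mapsto a\bs J$. So lemma~\ref{chain} remains valid. The proof of the claim in~\ref{sound1} then applies word for word, with sets in place of spaces. Thus the categories $a\bs J$ are $\kappa$-filtered, and so are the components of $J$, in which they are cofinal.

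Finally, commutation for the final diagram says that $\pi_0J\to(\pi_0J)^{\pi_0I}$ is bijective. If $\D$ contains the empty category, this means that $J$ is connected. If it does not, but has a disconnected member, this means that $J$ is connected or empty. If all its members are connected, it is no condition. Conversely, these conditions are sufficient, because $\kappa$-bounded limits commute with $\kappa$-filtered colimits, non-empty limits with the empty colimit, and connected limits with sums.
\end{proof}

All these classes occur. Those in~(a) come from the subsets of $\{\varnothing,\{0,1\}\}$, and those in~(b) from the doctrines of $\kappa$-small, non-empty $\kappa$-small, and connected $\kappa$-small categories.

\end{document}
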